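\documentclass[11pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\eps{\varepsilon}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Bl}{Bl}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{The minimality of real wonderful compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the real locus of every projective De Concini--Procesi model of a real subspace arrangement has a Morse function whose numbers of critical points are its mod $2$ Betti numbers. The same holds for all moduli spaces $\ol{M}_{0,\cA}$ of weighted stable rational curves. The function is defined on the complex points, and shows that these form a spherical conjugation complex up to equivariant homotopy. The least numbers of generators and relations of the pure cactus group of every irreducible finite Coxeter group are deduced.
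\end{abstract}
\maketitle

\section*{Introduction}

The wonderful models of De Concini and Procesi \cite{dcp} compactify the complement of a projective subspace arrangement by a divisor with normal crossings. When the subspaces are real, the real points of such a model $Y$ form a closed manifold $Y(\RR)$. The best known example is the real moduli space $\ol{M}_{0,n+1}(\RR)$, an aspherical manifold whose fundamental group is the pure cactus group (\cite{djs1}, \cite{djs2}). A Morse function on $Y(\RR)$ has at least $\dim H_k(Y(\RR);\FF_2)$ critical points of index $k$, and is called perfect if equality holds for all $k$. Our subject is the existence of perfect Morse functions. This is the compact, real counterpart of the minimality problem for complements of complex hyperplane arrangements, which was solved by Dimca and Papadima \cite{dp} and by Randell \cite{randell}, and for $2$-arrangements by Adiprasito \cite{adiprasito}.

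The homology of $Y(\RR)$ is well understood. Its rational and mod $2$ cohomology rings in the case of $\ol{M}_{0,n}$ are found in \cite{ehkr}, and its integral homology for all real arrangements in \cite{rains}. Kharlamov and R\u{a}sdeaconu \cite{kr} have recently shown that $Y(\CC)$ is a conjugation space in the sense of \cite{hhp}, a property of its equivariant mod $2$ cohomology. Cellular chain complexes of motivic origin are computed in \cite{hennig} and \cite{lp}. Homological information of this kind gives no upper bound for the number of cells needed to build $Y(\RR)$, or for the number of generators of its fundamental group. Perfect cell structures are classical for real toric manifolds (\cite{dj}) and for surfaces, and the pure cactus group on four strands has a one-relator presentation (\cite{bcl}). We know of no earlier answer for general arrangements of dimension three or more.

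Here we answer the question for all real subspace arrangements and all building sets (Corollary 3.6), and for Hassett's spaces $\ol{M}_{0,\cA}$ with arbitrary weights (Theorem 4.3). We find a conjugation invariant Morse function on $Y(\CC)$ whose critical points are all real, and whose index on $Y(\CC)$ is twice its index on $Y(\RR)$. Thus $Y(\CC)$ is built, up to equivariant homotopy, from unit balls of the spaces $\CC^k$ with their standard conjugation. This strengthens the conjugation space property. The result is topological: we do not decide whether these varieties are paved by algebraic affine spaces.

The first section introduces the relevant class of functions and two standard ways of producing them. The second contains the local computation on which the construction rests. If a Morse function has no critical points on the center of a blow-up and restricts to a Morse function on that center, then its pullback is a Morse--Bott function. Each critical point of the restriction gives rise to a critical hyperplane in the exceptional fiber. For a center of codimension $c$, a small perturbation breaks this hyperplane into $c-1$ points, which is the number required by the homology of the blow-up. The position we ask of the function is of the kind used in the stratified Morse theory of \cite{gm}.

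To repeat this step one has to control the function on all future centers and on their intersections. This is done in section 3, along the sequence of intermediate models constructed by Li \cite{li}. The outcome, Theorem 3.5, applies to arrangements in any ambient variety, and covers Fulton--MacPherson spaces as well. Section 4 treats weighted curves, by lowering the weights until the moduli space becomes a space of polygons. The last section gives the consequences for fundamental groups. It ends with an example showing that the conclusion fails for the blow-up of $\PP^3$ along a suitable rational curve, although the Betti numbers allow it.

\section{Conjugation Morse functions}

All varieties and subvarieties are smooth, projective, geometrically irreducible and defined over $\RR$. A variety is identified with the manifold of its complex points, on which complex conjugation acts as an involution $\sigma$. Functions are smooth and real valued.

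In this section $M$ is any closed manifold with a smooth involution $\sigma$. Its components may have different dimensions. At a point $p$ of the fixed locus $M^{\sigma}$ we write $T_pM=T^+_p\oplus T^-_p$ for the decomposition into eigenspaces. If $p$ is a critical point of an invariant function, these two spaces are orthogonal for the Hessian. The index of a quadratic form, degenerate or not, is the largest dimension of a subspace on which it is negative definite.

\begin{definition}
Let $f$ be a $\sigma$-invariant function on $M$. A critical point $p\in M^{\sigma}$ is balanced if the Hessian of $f$ has the same index on $T^+_p$ and on $T^-_p$.

The function $f$ is a balanced Morse--Bott function if it is Morse--Bott and all its critical points in $M^{\sigma}$ are balanced.

It is a conjugation Morse function if it is Morse, and all its critical points lie in $M^{\sigma}$ and are balanced.
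\end{definition}

Following \cite{hhp}, a conjugation cell is the unit ball of $\CC^k$ with the involution given by complex conjugation. A finite spherical conjugation complex is obtained by attaching finitely many such cells in succession along equivariant maps, in any order of dimensions. By section 5 of \cite{hhp}, such a complex $K$ is a conjugation space. We only need the resulting equalities
\begin{equation}
\dim H^{2k}(K;\FF_2)=\dim H^k(K^{\sigma};\FF_2).
\end{equation}

\begin{proposition}
Let $f$ be a conjugation Morse function on $M$, with $c_k$ critical points of index $2k$. Then:
\begin{enumerate}
\item $M$ is equivariantly homotopy equivalent to a spherical conjugation complex with $c_k$ cells of dimension $2k$;
\item the restriction of $f$ to $M^{\sigma}$ is a perfect Morse function with $c_k$ critical points of index $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
At a balanced critical point of index $2k$, an invariant maximal negative subspace is isomorphic to $\CC^k$ as a representation of $\ZZ/2$. In equivariant Morse theory (\cite{wasserman}, section 4), passing an isolated fixed critical point attaches the unit ball of this representation. This gives (1). Since all cells have even dimension, $c_k=\dim H^{2k}(M;\FF_2)$.

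At any fixed point $p$, invariance forces $df_p$ to vanish on $T^-_p$. Hence $f$ and $f|_{M^{\sigma}}$ have the same critical points. They are nondegenerate on $M^{\sigma}$, with half the index. Now (2) follows from (1.1).
\end{proof}

The next lemma is the usual perturbation of a Morse--Bott function, with the involution taken into account.

\begin{lemma}
Let $f$ be a balanced Morse--Bott function on $M$ with critical set $C$. Let $g$ be an invariant function on $M$ such that $g|_C$ is a conjugation Morse function. Then $f+\eps g$ is a conjugation Morse function for all sufficiently small $\eps>0$.
\end{lemma}

\begin{proof}
For small $\eps$, all critical points of $f+\eps g$ are close to $C$. In local coordinates $(x,y)$ with $C=\{y=0\}$ we have
$$f=\mbox{const}+\tfrac12\, y^tQ(x)y+O(|y|^3),$$
where $Q(x)$ is invertible. A critical point of $f+\eps g$ therefore satisfies $y=O(\eps)$. After substituting $y=\eps\eta$ and dividing by $\eps$, the equations for a critical point become
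$$\partial_xg(x,0)+O(\eps)=0,\qquad Q(x)\eta+\partial_yg(x,0)+O(\eps)=0,$$
and they are smooth in $(x,\eta,\eps)$. For $\eps=0$ there is one solution for each critical point $p$ of $g|_C$, and the Jacobian matrix at this solution is block triangular and invertible. By compactness and the implicit function theorem, $f+\eps g$ has exactly one critical point $p_{\eps}$ near each $p$, and no others. As $p$ is fixed by $\sigma$, uniqueness implies that $p_{\eps}$ is fixed too.

Choose the coordinates at $p$ so that $\sigma$ is linear and preserves the $x$-space and the $y$-space. The $xx$, $xy$ and $yy$ blocks of the Hessian at $p_{\eps}$ are
$$\eps\, \partial_x^2g(p)+O(\eps^2),\qquad O(\eps),\qquad Q(p)+O(\eps).$$
Rescale the $x$-directions by $\eps^{-1/2}$. This commutes with $\sigma$, and the rescaled Hessian tends to $\partial_x^2g(p)\oplus Q(p)$. Each summand is nondegenerate and has equal indices on the two eigenspaces of $\sigma$. So $p_{\eps}$ is nondegenerate and balanced.
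\end{proof}

In particular, a conjugation Morse function remains one after adding a small multiple of any invariant function.

\begin{lemma}
Given finitely many real linear subspaces of $\PP^N$, there is an invariant function on $\PP^N$ whose restriction to each of them is a conjugation Morse function.
\end{lemma}

\begin{proof}
Let $L_1,...,L_r\subseteq\RR^{N+1}$ be the corresponding vector spaces, with their Euclidean metrics. Restriction of quadratic forms from $\RR^{N+1}$ to $L_i$ is surjective. Hence a general real symmetric matrix $A$ defines a form with distinct eigenvalues on every $L_i$. Set
$$g([v])=\frac{\bar v^tAv}{\bar v^tv}.$$
In a real orthonormal eigenbasis of $L_i$, the restriction of $g$ is $\sum\lambda_j|v_j|^2/\sum|v_j|^2$. Its critical points are the coordinate points, which are real. Its quadratic part at the $k$-th one is $\sum_{j\neq k}(\lambda_j-\lambda_k)|v_j|^2$, which is nondegenerate and has the same index on real and on imaginary vectors.
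\end{proof}

\section{The pullback of a Morse function to a blow-up}

Let $S$ be a variety and $T\subset S$ a subvariety of codimension $c\geq1$. Let $\pi:\wt S\to S$ be the blow-up along $T$. For $p\in T$, the fiber $\pi^{-1}(p)$ is the projective space of lines in $T_pS/T_pT$.

\begin{lemma}
Let $f$ be a conjugation Morse function on $S$ with no critical point on $T$, and assume that $f|_T$ is a conjugation Morse function. Then $f\circ\pi$ is a balanced Morse--Bott function. Its critical set consists of
\begin{enumerate}
\item the preimages of the critical points of $f$;
\item one real hyperplane $H_p\subset\pi^{-1}(p)$ for each critical point $p$ of $f|_T$.
\end{enumerate}
The hyperplanes $H_p$ are empty when $c=1$.
\end{lemma}

\begin{proof}
Only the points over $T$ need to be examined. At a point $[v]\in\pi^{-1}(p)$, the image of $d\pi$ is $T_pT+\CC v$. Write $df_p=\re\lambda$, where $\lambda$ is a complex linear form on $T_pS$. By hypothesis $\lambda\neq0$. The point $[v]$ is critical if and only if $\lambda$ vanishes on $T_pT$ and $\lambda(v)=0$. The first condition says that $p$ is critical for $f|_T$. In that case $p$ is real, and the invariance of $f$ gives $\lambda(\sigma v)=\ol{\lambda(v)}$. So the second condition defines a real hyperplane $H_p$.

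Assume $c\geq2$. Choose holomorphic coordinates $(z,y_1,...,y_c)$ centered at $p$, in which $\sigma$ is complex conjugation, $T=\{y=0\}$ and $\lambda=dy_1$. Then
$$f=f(p)+\re y_1+q(z,y)+O(|(z,y)|^3),$$
where $q$ is an invariant real quadratic form. The form $q(z,0)$ is the quadratic part of $f|_T$, so it is nondegenerate with equal indices on the two eigenspaces.

After permuting $y_2,...,y_c$, any given point of $H_p$ lies in the chart of $\wt S$ with coordinates $(z,u,w,t)$ defined by
$$y=u\cdot(w,1,t),\qquad u,w\in\CC,\quad t\in\CC^{c-2}.$$
In this chart $H_p=\{z=u=w=0\}$. For fixed $t$, the quadratic part of $f\circ\pi$ in the normal variables $(z,u,w)$ is the member $s=1$ of the family
\begin{equation}
q_s(z,u,w)=\re(uw)+q\big(z,\ su\cdot(0,1,t)\big),\qquad 0\leq s\leq1.
\end{equation}
Every $q_s$ is nondegenerate. Indeed, let $(z,u,w)$ be in its kernel. Pairing with the $w$-directions gives $u=0$. Pairing with the $z$-directions then gives $z=0$, and pairing with the $u$-directions gives $w=0$. Thus $f\circ\pi$ is Morse--Bott.

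At a real point of $H_p$ the vector $t$ is real, and all the forms $q_s$ are invariant. Their indices on the two eigenspaces of $\sigma$ are therefore independent of $s$. Writing $u=u'+iu''$ and $w=w'+iw''$, we have
$$q_0=q(z,0)+u'w'-u''w''.$$
The last two terms add $1$ to the index on each eigenspace, so the point is balanced.
\end{proof}

\begin{remark}
Suppose that $p$ has index $k$ on $T(\RR)$. Since $H_p\cong\PP^{c-2}$, Lemmas 1.3 and 1.4 replace it by $c-1$ real critical points, of indices $k+1,...,k+c-1$ on $\wt S(\RR)$. These correspond to the new summands in the cohomology of the blow-up. No critical points have to be cancelled, which is why the fundamental group of the real locus causes no difficulty.
\end{remark}

\section{Morse functions on the intermediate models of an arrangement}

We use the following notions from \cite{li}, with the convention that the ambient variety belongs to the arrangement.

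\begin{definition}
An arrangement in a variety $X$ is a finite set $\cS$ of subvarieties, containing $X$, such that the scheme-theoretic intersection of any two members is empty or is a member.

A subset $\cG\subseteq\cS\setminus\{X\}$ is a building set if, for each $S\in\cS\setminus\{X\}$, the minimal elements of $\{G\in\cG\ |\ G\supseteq S\}$ meet transversally and have intersection $S$.

The wonderful compactification $X_{\cG}$ is the closure of $X\setminus\bigcup_{G\in\cG}G$ in $X\times\prod_{G\in\cG}\Bl_GX$.

For a blow-up $\pi:\Bl_FX\to X$, the dominant transform $\wt S$ of a subvariety $S$ is its strict transform if $S\not\subseteq F$, and is $\pi^{-1}(S)$ if $S\subseteq F$.
\end{definition}

\begin{theorem} (1.2, 2.8, 2.12 and 2.13 in \cite{li})
Let $\cG$ be a building set of $\cS$.
\begin{enumerate}
\item Let $F$ be a minimal element of $\cG$, and let $E\subset\Bl_FX$ be the exceptional divisor. Then
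$$\cS'=\{\wt S\ |\ S\in\cS\}\cup\{\wt S\cap E\ |\ S\in\cS,\ \emptyset\neq S\cap F\neq S\}$$
is an arrangement in $\Bl_FX$, with building set $\{\wt G\ |\ G\in\cG\}$.
\item Number the elements of $\cG$ so that $G_i\subseteq G_j$ implies $i\leq j$. The construction (1) can be applied successively to the dominant transforms of $G_1,G_2,...$, and it ends with $X_{\cG}$. The final transforms of the elements of $\cG$ are the boundary divisors of $X_{\cG}$. The final arrangement consists of $X_{\cG}$ and the nonempty intersections of these divisors.
\end{enumerate}
\end{theorem}

All these constructions are defined over $\RR$ when $\cS$ is. We will say that an invariant function on $X$ is adapted to $\cS$ if its restriction to every member of $\cS$ is a conjugation Morse function.

\begin{lemma}
Let $F\in\cS$. If there is a function adapted to $\cS$, then there is an adapted function $f$ such that $f|_S$ has no critical point on $F$, for every $S\in\cS$ not contained in $F$.
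\end{lemma}

\begin{proof}
Let $f_0$ be adapted. Let $P$ be the set of all critical points of the functions $f_0|_T$, where $T\in\cS$ and $T\subseteq F$. It is a finite set of real points.

Let $p\in P$, and let $S\not\subseteq F$ be a member through $p$. Then $T_pS\cap T_pF=T_p(S\cap F)$ is a proper subspace of $T_pS$. Hence there is a complex linear form $\mu_p$ on $T_pX$, defined over $\RR$, which vanishes on $T_pF$ and on none of these finitely many spaces $T_pS$. Near $p$, choose a holomorphic function $y_p$ commuting with conjugation, vanishing on $F$, and with differential $\mu_p$. Put
$$\varphi=\sum_{p\in P}\chi_p\re y_p,$$
where the $\chi_p$ are invariant cut-off functions with small disjoint supports, and $\chi_p=1$ near $p$.

By Lemma 1.3, $f=f_0+\eps\varphi$ is adapted for all small $\eps>0$. It agrees with $f_0$ on $F$. A critical point $p$ of $f|_S$ lying on $F$ is also critical for $f|_{S\cap F}$, so it belongs to $P$. The differential of $f|_S$ at such a point is the restriction of $df_0+\eps\re\mu_p$ to $T_pS$, which vanishes for at most one value of $\eps$. It is enough to avoid finitely many values.
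\end{proof}

With the notations of Theorem 3.2 (1), the inductive step reads as follows.

\begin{proposition}
If $\cS$ admits an adapted function, then so does $\cS'$.
\end{proposition}

\begin{proof}
Let $f$ and $P$ be as in Lemma 3.3 and its proof. Write $\pi:\Bl_FX\to X$ for the blow-up, and $E_p=\pi^{-1}(p)$ for $p\in P$. We claim that the restriction of $f\circ\pi$ to each member of $\cS'$ is a balanced Morse--Bott function, and that each component of its critical set is either a real point outside $E$ or a real linear subspace of some $E_p$. There are two kinds of members.

First let $S\not\subseteq F$. If $S$ does not meet $F$, there is nothing to prove. Otherwise $T=S\cap F$ belongs to $\cS$. As this intersection is scheme-theoretic, $\wt S$ is the blow-up of $S$ along $T$. Its fiber over $p\in P\cap T$ is the real linear subspace $\PP(T_pS/T_pT)$ of $E_p$. The claim for $\wt S$ is now Lemma 2.1.

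The remaining members are the varieties $\pi^{-1}(T)$ with $T\subseteq F$, and the varieties $\wt S\cap E$, for which we put $T=S\cap F$. Each is a projective subbundle of $E|_T$, defined over $\RR$. On it, $f\circ\pi$ is the pullback of $f|_T$ by an equivariant submersion. It is therefore Morse--Bott, and its critical set is the union of the fibers over the critical points of $f|_T$. At a real point, the differential of the projection is surjective on each eigenspace of $\sigma$. So the indices on the two eigenspaces are those of $f|_T$, and they are equal. This proves the claim.

For each $p\in P$, only finitely many linear subspaces of $E_p$ occur in this way. By Lemma 1.4 there is an invariant function $g_p$ on $E_p$ which is a conjugation Morse function on all of them. The $E_p$ are disjoint invariant closed submanifolds. We may thus extend the $g_p$ to one function on $\Bl_FX$ and average it over $\sigma$, obtaining an invariant extension $g$. Lemma 1.3, applied to each of the finitely many members of $\cS'$, shows that $f\circ\pi+\eps g$ is adapted to $\cS'$ for small $\eps>0$.
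\end{proof}

\begin{theorem}
Let $\cS$ be an arrangement in $X$ which admits an adapted function, and let $\cG$ be any building set of $\cS$. Then there is a function $f$ on $X_{\cG}$ with the following properties, where $Y$ denotes $X_{\cG}$ or any nonempty intersection of its boundary divisors:
\begin{enumerate}
\item $f|_Y$ is a conjugation Morse function; in particular $Y$ is equivariantly homotopy equivalent to a spherical conjugation complex;
\item $f|_{Y(\RR)}$ is a perfect Morse function, and its number of critical points of index $k$ is the Betti number $b_{2k}(Y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition 3.4 at each step of the sequence in Theorem 3.2 (2). This yields a function adapted to the final arrangement, and we conclude by Proposition 1.2.
\end{proof}

\begin{corollary}
The conclusions of Theorem 3.5 hold for the De Concini--Procesi model of every arrangement of real linear subspaces of $\PP^N$, with respect to every building set.
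\end{corollary}

\begin{proof}
An adapted function is provided by Lemma 1.4.
\end{proof}

\begin{corollary}
If a variety $X$ of positive dimension has a conjugation Morse function, then the conclusions of Theorem 3.5 hold for the Fulton--MacPherson space $X[n]$ of \cite{fm}.
\end{corollary}

\begin{proof}
The space $X[n]$ is the wonderful compactification of the arrangement of polydiagonals in $X^n$, with the diagonals as building set (\cite{li}, section 4). Let $h$ be a conjugation Morse function on $X$. On the polydiagonal of a partition into blocks $B_1,...,B_r$, which is a copy of $X^r$, the function $h(x_1)+...+h(x_n)$ becomes $\sum_j|B_j|\,h(x_{B_j})$. This is a conjugation Morse function.
\end{proof}

\section{The moduli spaces $\ol{M}_{0,\cA}$}

Let $\cA=(a_1,...,a_n)$ be rational weights with $0<a_i\leq1$ and $\sum a_i>2$, and let $\ol{M}_{0,\cA}$ be the moduli space of $\cA$-stable rational curves of \cite{hassett}, with its standard real structure. For arbitrary weights, the natural starting point for a sequence of blow-ups is a space of polygons. We first construct an adapted function there.

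Call $b\in\RR^m$ generic if its coordinates satisfy no nontrivial linear relation with coefficients in $\{0,1,-1\}$. Negative coordinates are allowed. For generic $b$, set
$$N(b)=\Big\{(u_1,...,u_m)\in(S^2)^m\ \Big|\ \sum b_iu_i=0\Big\}\Big/SO(3).$$
The vectors $u_i$ of such a polygon cannot all be parallel. It follows that the map $\sum b_iu_i$ is a submersion along its zero set, and that $SO(3)$ acts freely there. So $N(b)$ is empty or is a closed manifold of dimension $2(m-3)$. Reflection in a plane induces an involution $\sigma$ of $N(b)$. Its fixed locus consists of the planar polygons and has dimension $m-3$. For $m=3$, a nonempty $N(b)$ is a single fixed point.

The function in the next lemma is, up to an affine change, the squared length of a diagonal. Its critical points are well known (see \cite{km}, \cite{hk}). We include the computation because we need the action of $\sigma$ on the Hessians.

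\begin{lemma}
Let $m\geq4$. The function $h=u_1\cdot u_2$ on $N(b)$ is a balanced Morse--Bott function. Its critical set is the disjoint union of $\{u_1=u_2\}$, $\{u_1=-u_2\}$ and finitely many fixed points.
\end{lemma}

\begin{proof}
On $(S^2)^m$, the function $h$ has definite normal Hessian along the submanifold $D=\{u_1=\pm u_2\}$ of codimension $2$. Since $b^{\pm}=(b_1\pm b_2,b_3,...,b_m)$ is generic, the zero set of $\sum b_iu_i$ is transverse to $D$. Hence $\{u_1=\pm u_2\}=N(b^{\pm})$ is a critical submanifold of $N(b)$ of codimension $2$, with definite normal Hessian. The fixed loci in $N(b)$ and $N(b^{\pm})$ have half the dimension. So at a fixed point $\sigma$ has eigenvalues $1$ and $-1$ on the normal plane, and the point is balanced.

On the open set $u_1\neq\pm u_2$, let $\ell=|\sum_{i\geq3}b_iu_i|>0$. Since
$$\ell^2=b_1^2+b_2^2+2b_1b_2h,$$
we may study $\ell$ instead of $h$. Each polygon in this open set has a unique representative for which $\sum_{i\geq3}b_iu_i=(\ell,0,0)$ and $u_1$ lies in the half-plane $\{x_3=0,\ x_2>0\}$. The vectors $u_1,u_2$ are then smooth functions of $\ell$, and $\sigma$ acts by $x_3\mapsto-x_3$. If $u_3,...,u_m$ are not all parallel, then $\sum_{i\geq3}b_iu_i$ is a submersion, and $d\ell\neq0$.

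There remain finitely many polygons with $u_i=(s_i,0,0)$, $s_i=\pm1$, for all $i\geq3$. They are planar. Near one of them, write
$$u_i=\big(s_i\sqrt{1-|z_i|^2},\ z_i\big)\in\RR\times\CC.$$
This identifies a neighborhood in $N(b)$ with a neighborhood of $0$ in the hyperplane $\sum_{i\geq3}b_iz_i=0$, and $\sigma$ with complex conjugation. We have
$$\ell=\ell_0-\tfrac12\sum_{i\geq3}s_ib_i|z_i|^2+O(|z|^4),\qquad \ell_0=\sum_{i\geq3}s_ib_i.$$
For the Hermitian form $\sum s_ib_i|z_i|^2$, the hyperplane is the orthogonal complement of the vector $(s_i)$, whose square is $\ell_0\neq0$. The restricted form is therefore nondegenerate. It is Hermitian and defined over $\RR$, so it has the same signature on real and on imaginary vectors.
\end{proof}

Fix a generic $c\in\RR^n$. Let $\cT$ be the finite set of all nonempty subsets of $N(c)$ defined by equations of the form $u_i=u_j$ or $u_i=-u_j$, including $N(c)$ itself. Combining parallel sides identifies each $T\in\cT$ with a space $N(b)$. Here $b$ consists of signed sums of the $c_i$ over the blocks of a partition, so it is again generic.

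\begin{lemma}
There is an invariant function on $N(c)$ whose restriction to every $T\in\cT$ is a conjugation Morse function.
\end{lemma}

\begin{proof}
For $2\leq k\leq n+1$, let $\cT_k$ consist of those $T\in\cT$ on which $u_1,...,u_{k-1}$ are parallel. We construct by decreasing induction a function $g_k$ which is a conjugation Morse function on every member of $\cT_k$. The set $\cT_{n+1}$ is empty, and we take $g_{n+1}=0$. Given $g_{k+1}$, put
$$g_k=u_1\cdot u_k+\eps g_{k+1},$$
with $\eps>0$ small, and let $T\in\cT_k$.

If $T$ is a point, it is fixed and there is nothing to check. If $T\in\cT_{k+1}$, then $u_1\cdot u_k$ is constant on $T$ and the induction hypothesis applies. Otherwise $T=N(b)$ has at least four sides, and $u_1\cdot u_k$ is, up to sign, the function of Lemma 4.1. Its critical set is a disjoint union of members of $\cT_{k+1}$ and of fixed points. So $g_{k+1}$ is a conjugation Morse function on this set, and Lemma 1.3 applies. Since $\cT_2=\cT$, the function $g_2$ has the required property.
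\end{proof}

\begin{theorem}
For all weights $\cA$, the space $\ol{M}_{0,\cA}$ has a conjugation Morse function. In particular $\ol{M}_{0,\cA}(\RR)$ has a perfect Morse function.
\end{theorem}

\begin{proof}
Choose a generic rational vector $c$ with $0<c_i<a_i$ and $\sum c_i=2$. For $I\subseteq\{1,...,n\}$ write $c(I)=\sum_{i\in I}c_i$, and similarly $a(I)$. By genericity, $c(I)\neq1$ for all $I$. Let $X$ be the GIT quotient of $(\PP^1)^n$ by $PGL_2$ with linearization $c$. It is smooth, and by \cite{km} it is diffeomorphic to $N(c)$ through the identification $S^2=\PP^1$. Complex conjugation corresponds to $\sigma$.

If $c(I)<1$, let $\Delta_I\subseteq X$ be the locus where the points indexed by $I$ coincide. Set
$$\cG=\{\Delta_I\ |\ |I|\geq3,\ c(I)<1<a(I)\}.$$
A nonempty intersection of elements of $\cG$ is the quotient of the stable part of a polydiagonal. It is smooth and irreducible, and the intersection is scheme-theoretic, since this is so on $(\PP^1)^n$. The minimal elements of $\cG$ containing it are the $\Delta_B$, where $B$ runs over the blocks with more than one element in the corresponding partition. These meet transversally. Thus $X$ and the nonempty intersections form an arrangement $\cS$ with building set $\cG$. As $\cS\subseteq\cT$, Lemma 4.2 gives a function adapted to $\cS$.

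By Theorem 3.5, it remains to identify $\ol{M}_{0,\cA}$ with $X_{\cG}$. We use two known facts. First, $X=\ol{M}_{0,\cA'}$ for weights $\cA'$ slightly larger than $c$ (\cite{hassett}, Theorem 8.2). Second, when the weights increase so that the total weight of exactly one subset $I$ passes $1$, the moduli space is blown up along the locus where the sections indexed by $I$ coincide (\cite{hassett}, section 4; \cite{bm}, section 4). For $|I|=2$ this locus is a divisor and the space does not change.

Take $\cA'$ general and follow the segment from $\cA'$ to $\cA$. The subsets whose weight passes $1$ are those with $c(I)<1<a(I)$. They do so one at a time, and each does so before its proper subsets. The center attached to $I$ is itself a moduli space of weighted rational curves. It is thus irreducible, and its general point is a smooth curve on which only the sections in $I$ coincide. So this center is the strict transform of $\Delta_I$. We have obtained the sequence of blow-ups in Theorem 3.2 (2).
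\end{proof}

\section{Fundamental groups of the real loci}

Let $Y$ be one of the varieties in Corollary 3.6, Corollary 3.7 or Theorem 4.3. We write $\Gamma=\pi_1(Y(\RR))$ and $\beta_k=b_{2k}(Y)=\dim H_k(Y(\RR);\FF_2)$.

\begin{corollary}
The following statements hold.
\begin{enumerate}
\item $\Gamma$ has a presentation with $\beta_1$ generators and $\beta_2$ relations, and cannot be generated by fewer than $\beta_1$ elements.
\item For every local system $L$ of rank $r$ over any field, $\dim H_k(Y(\RR);L)\leq r\beta_k$.
\item If $Y(\RR)$ is aspherical, then every finite presentation of $\Gamma$ has at least $\beta_2$ relations. Moreover $\ZZ$ has a free $\ZZ\Gamma$-resolution of rank $\beta_k$ in each degree $k$, and no free resolution has smaller rank in any degree.
\end{enumerate}
\end{corollary}

\begin{proof}
A perfect Morse function gives a CW complex homotopy equivalent to $Y(\RR)$ with $\beta_k$ cells of dimension $k$, and $\beta_0=1$. This proves (2) and the existence statements in (1) and (3). The lower bound in (1) follows from $\dim H_1(\Gamma;\FF_2)=\beta_1$.

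In the aspherical case $\dim H_k(\Gamma;\FF_2)=\beta_k$ for all $k$, which bounds the ranks of any free resolution from below. Finally, the second homology of a presentation complex surjects onto $H_2(\Gamma;\FF_2)$, so there are at least $\beta_2$ relations.
\end{proof}

For a De Concini--Procesi model of positive dimension, each blow-up along a center of codimension at least $2$ raises $b_2$ by one. The least number of generators of $\Gamma$ is therefore
\begin{equation}
\beta_1=1+\big|\{G\in\cG\ |\ \operatorname{codim}G\geq2\}\big|.
\end{equation}
It does not depend on the way the real subspaces are linked.

\begin{example}
Let $W$ be an irreducible finite Coxeter group of rank at least $2$. Let $Y_W$ be the model of its projectivized reflection arrangement for the minimal building set, which consists of the fixed spaces of the proper irreducible parabolic subgroups. By \cite{djs1} and \cite{djs2}, $Y_W(\RR)$ is aspherical, and its fundamental group is the kernel of the map from the cactus group of $W$ onto $W$, that is, the pure cactus group. All parts of Corollary 5.1 apply. By (5.1), the least number of generators is the number of irreducible parabolic subgroups of rank at least $2$, with $W$ itself included. In the classical types this number is:

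\medskip

$\bullet$ $2^n-\binom{n+1}{2}-1$ in type $A_{n-1}$;

$\bullet$ $\frac{3^n-1}{2}-n^2+2^n-n-1$ in type $B_n$;

$\bullet$ $\frac{3^n-1}{2}-n^2+2^n-\binom{n+1}{2}-1$ in type $D_n$.

\medskip

\noindent Here $\frac{3^n-1}{2}-n^2=\sum_{k\geq3}2^{k-1}\binom nk$ counts the subspaces $\pm x_{i_1}=...=\pm x_{i_k}$ with $k\geq3$. The remaining terms in types $B_n$ and $D_n$ count the coordinate subspaces of codimension at least $2$ and $3$ respectively.

In type $A_{n-1}$ we have $Y_W=\ol{M}_{0,n+1}$. The pure cactus groups on $4$, $5$ and $6$ strands thus have presentations with $(5,1)$, $(16,16)$ and $(42,127)$ generators and relations, and none of these numbers can be lowered.
\end{example}

The hypothesis of Theorem 3.5 asks for a single function which is a conjugation Morse function on all members of the arrangement. It is not enough for each member to have one separately.

\begin{example}
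Let $K$ be the connected sum of $m\geq3$ trefoil knots, placed in a ball of $\PP^3(\RR)$. Approximate a parametrization of $K$ by trigonometric polynomials. This gives a map $\PP^1\to\PP^3$ defined by four real binary forms of the same even degree, which we may take to be at least $4$. After a small general perturbation of the forms, the map is a closed embedding. Its image is a curve $C\cong\PP^1$ with $C(\RR)$ isotopic to $K$. Both $\PP^3$ and $C$ have conjugation Morse functions. Let $Y=\Bl_C\PP^3$, whose even Betti numbers are $1,2,2,1$.

The manifold $Y(\RR)$ is obtained from $\PP^3(\RR)$ by replacing a tubular neighborhood of $K$ with the product of a M\"obius band and a circle. Let $G_K$ be the knot group, with meridian $\mu$ and preferred longitude $\lambda$. Van Kampen's theorem gives
$$\Gamma=\pi_1(Y(\RR))=\big\langle\, \ZZ/2*G_K,\ e\ \big|\ e^2=\mu,\ e\lambda=\lambda e\,\big\rangle.$$
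Hence $\dim H_1(Y(\RR);\FF_2)=2$, and by duality the mod $2$ Betti numbers of $Y(\RR)$ are also $1,2,2,1$.

Let $v_1,...,v_m$ be the standard basis of $\FF_9^m$. The $3$-coloring of the $j$-th trefoil maps its group onto the group of transformations $v\mapsto\pm v+tv_j$, $t\in\FF_3$, and we may assume that $\mu$ acts by $v\mapsto-v$. These maps combine into an action of $G_K$ on $\FF_9^m$. The image is metabelian and $\lambda$ lies in the second commutator subgroup of $G_K$, so $\lambda$ acts trivially. We extend the action to $\Gamma$ by letting $\ZZ/2$ act trivially and $e$ act as multiplication by a square root of $-1$ in $\FF_9$.

Suppose that $\Gamma$ is generated by $r$ elements. They act by maps $v\mapsto\zeta_iv+w_i$ with $\zeta_i\in\FF_9^*$, so the orbit of $0$ lies in the $\FF_9$-span of $w_1,...,w_r$. This orbit contains $v_1,...,v_m$, and therefore $r\geq m>2$. Thus $Y(\RR)$ has no perfect Morse function, and $Y$ has no conjugation Morse function.
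\end{example}

\begin{remark}
Suppose that a variety $Y$ has a filtration by closed subsets defined over $\RR$ whose successive differences are isomorphic over $\RR$ to affine spaces. Starting from the open cell, $Y(\RR)$ is built by adding, one at a time, closed submanifolds diffeomorphic to Euclidean spaces. Up to homotopy, adding one of codimension $k$ attaches a $k$-cell, and there are $b_{2k}(Y)$ of these. So $\pi_1(Y(\RR))$ is generated by $b_2(Y)$ elements. The threefold of Example 5.3 therefore has no affine paving over $\RR$, although it is the blow-up of a paved variety along a paved center. For De Concini--Procesi models and for the spaces $\ol{M}_{0,\cA}$, Corollary 3.6 and Theorem 4.3 show that the real locus has exactly the numbers of cells which such a paving would give.
\end{remark}

\end{document}
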